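# Cosmological vector modes of arbitrary amplitude and the quantum bounce

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector modes grow in a collapsing universe and can leave the perturbative regime before a bounce is reached, but their quantum corrected dynamics has been known only to linear order. Here the vector sector of Hamiltonian cosmology is formulated to all orders in the amplitude, with scalar and tensor modes left out. Its constraints close exactly for general holonomy and inverse triad corrections, also with rotating matter. For collisionless matter and a holonomy corrected Hamiltonian, we prove that all smooth data evolve smoothly for all times. No symmetry or smallness is assumed, and mean density and shear obey universal bounds. If the shear energy saturates monotonically instead of oscillating, every solution bounces and re-expands. In one such model the total density always lies between the dust and stiff-fluid solutions of isotropic loop quantum cosmology, even when vector modes dominate it.

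## 1 Introduction

The vector mode of a Friedmann–Robertson–Walker universe describes the vorticity of matter and the frame dragging it causes. Without anisotropic stress its gauge invariant amplitude is proportional to $a^{-2}$ [2], and it is also generated by scalar modes at second order [3]. A long contraction can therefore make it large. Whether a bounce survives is then a nonlinear question.

Bojowald and Hossain [1] gave a canonical treatment with corrections from loop quantum gravity. They found a condition for anomaly-free inverse triad corrections, and closed the holonomy corrected algebra up to fourth order in the background curvature. Their growth rate is slightly enhanced at low curvature and diverges at the bounce, which they took as a sign that higher orders are needed.

Later work removed the restriction on the background curvature [4, 5]. Using counterterms, Mielczarek, Cailleteau, Barrau and Grain [5] found that the $a^{-2}$ law holds through the bounce. They left open whether the algebra closes in the presence of vector matter. Closure together with scalar modes multiplies the kinetic term by a function $\Omega$ which changes sign [6]. This has been extended to combined corrections [7] and to general holonomy functions [8]. These papers, like the study of other bouncing backgrounds in [9], treat the vector mode linearly. The non-perturbative results on shear that we know of concern homogeneous models [10, 11] or Gowdy models [12], which have no vector modes.

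In this paper we remove the restriction on the amplitude. A linear vector perturbation of the metric is an infinitesimal volume preserving diffeomorphism, and we replace it by a finite one. This leads to three results.

1. The constraints close exactly, with rotating matter included. The anomaly-free linear Hamiltonians are the quadratic terms of the construction (Sections 2 and 3).
2. With collisionless matter, solutions are smooth for all times, for data of any size and without symmetry. The main hypothesis is that the Hamiltonian has bounded slope in the extrinsic curvature, as holonomies ensure (Section 4).
3. Under a monotonicity condition every solution bounces. For a completion of the Hamiltonian of [5], the bounce is unique and obeys two-sided bounds that do not depend on the data (Section 5).

As in [1, 5], scalar and tensor modes of the geometry are omitted and the lapse is homogeneous. Beyond linear order this is a truncation of the phase space, in the spirit of waveless approximations [13]. All our statements refer to this sector.

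The geometric setting is Arnold's for ideal fluids [14]. The analysis combines the logarithmic estimates used for the Euler equations [15] with control of the momentum support, as in kinetic theory [16]. Bounding anisotropy by a modified kinetic term was proposed in [17].

## 2 Canonical formulation

We set $8\pi G=1$ and take space to be $\mathbb R^3/\mathbb Z^3$. The integral over space is written $\langle\cdot\rangle$. For symmetric matrices, $A\cdot B={\rm tr}(AB)$ and $|A|^2=A\cdot A$.

We solve the Gauss constraint by using the metric $q_{ij}$ and a tensor $K^i{}_j$, with momentum $\pi^{ij}=\frac12\sqrt q\,(K^{ij}-q^{ij}{\rm tr}K)$. Classically, $K$ is the extrinsic curvature. With quantum corrections it is only a canonical variable.

### 2.1 Vector modes of finite amplitude

Let $\mathcal V$ be the space of tensors $\partial_{(i}W_{j)}$ with ${\rm div}\,W=0$. The *vector sector* consists of the pairs
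$$
(q,K)=\varphi^*\big(a^2\delta,\; b\,\mathbb 1+\kappa\big),\qquad \kappa\in\mathcal V. \tag{1}
$$
Here $a>0$ and $b$ are spatial constants. The map $\varphi$ is a volume preserving diffeomorphism connected to the identity, determined up to a translation. For $\varphi={\rm id}+F$ we recover the linear ansatz $q_{ij}=a^2(\delta_{ij}+2\partial_{(i}F_{j)})$ of [1].

Put $V=a^3$ and $\xi=\delta\varphi\circ\varphi^{-1}$, so that ${\rm div}\,\xi=0$. In the frame in which $\varphi$ is the identity,
$$
\delta q_{ij}=2a^2\Big(\frac{\delta a}{a}\delta_{ij}+\partial_{(i}\xi_{j)}\Big),\qquad \pi^i{}_j=\frac V2(\kappa-2b\,\mathbb 1)^i{}_j .
$$
The symplectic potential is therefore
$$
\langle\pi^{ij}\delta q_{ij}\rangle=-2b\,\delta V+\langle\mu\cdot\xi\rangle,\qquad \mu=-V\,{\rm div}\,\kappa=-\tfrac V2\Delta W. \tag{2}
$$
The map $\kappa\mapsto\mu$ is a bijection from $\mathcal V$ onto the divergence free fields of zero mean. Thus (2) is the canonical one-form on the cotangent bundle of the variables $(V,\varphi)$, and the sector is a phase space in its own right.

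### 2.2 Constraint algebra

We allow any matter whose energy $H_m$ is invariant under simultaneous diffeomorphisms of $q$ and the matter fields. Its momentum density $J_i$ is defined by the requirement that $-\langle J\cdot\xi\rangle$ generate Lie derivatives. Rotating perfect fluids, Maxwell fields and collisionless particles are examples.

The diffeomorphism constraint keeps its classical form. In the frame used above, the constraints are
$$
D[\xi]=\langle(\mu-J)\cdot\xi\rangle\quad({\rm div}\,\xi=0),\qquad H=V\langle h(V,K)\rangle+H_m. \tag{3}
$$
The function $h$ is smooth and depends on $K$ only through its eigenvalues. The slices are flat, so there is no spatial curvature term, and classically
$$
h_{\rm cl}=\tfrac12|\kappa|^2-3b^2 .
$$

A volume preserving diffeomorphism $\psi$ acts on (1) by $\varphi\mapsto\varphi\circ\psi$. It maps the sector to itself and preserves (2). Its generator is the contraction of the symplectic potential with the infinitesimal action, which after adding matter is $D[\xi]$. The $D[\xi]$ therefore represent the Lie algebra of divergence free fields.

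Under the same transformation $V$ is unchanged and the eigenvalues of $K$ transform as scalars. The integral $\langle h\rangle$ is thus invariant, and so is $H_m$. We have shown:

**Theorem 1.** *For every such $h$ and every such matter, and to all orders in the amplitude,*
$$
\{D[\xi],D[\eta]\}=D\big[[\xi,\eta]\big],\qquad \{H,D[\xi]\}=0 .
$$

The lapse is homogeneous, so there is no other bracket. Within the vector sector, this answers the question about vector matter left open in [5].

### 2.3 Gauge invariant variables and equations of motion

Let $\mathbb P$ be the orthogonal projection on divergence free fields, and let $\Delta^{-1}$ vanish on constants. The constraint $D=0$ is equivalent to
$$
\langle J\rangle=0,\qquad \kappa=\frac{\mathcal SJ}{V},\qquad (\mathcal SJ)_{ij}=-2\Delta^{-1}\partial_{(i}(\mathbb PJ)_{j)} . \tag{4}
$$
The gauge group acts transitively on $\varphi$, so we may set $\varphi={\rm id}$. What remains of (2) is $\{b,V\}=\frac12$, together with the matter brackets.

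Write $h'$ for the gradient of $h$ with respect to $K$. A change of $J$ changes the gravitational part of $H$ by $\langle h'\cdot\mathcal S\delta J\rangle=-\langle\beta\cdot\delta J\rangle$, where
$$
\beta=-2\Delta^{-1}\mathbb P\,{\rm div}\,h'. \tag{5}
$$
For unit lapse, matter therefore moves in the space-time
$$
{\rm d}s^2=-{\rm d}t^2+a^2|{\rm d}x+\beta\,{\rm d}t|^2 . \tag{6}
$$
The shear of its slices is
$$
\Sigma_{ij}=-\partial_{(i}\beta_{j)}=(\Pi h')_{ij}, \tag{7}
$$
where $\Pi$ is the orthogonal projection on $\mathcal V$. At linear order, $\sigma^i=a\beta^i$ is the gauge invariant variable of [1].

Define the mean density $\rho=H_m/V$ and the mean pressure $P=-\partial H_m/\partial V$. The Hamiltonian constraint reads $\rho=-\langle h\rangle$. Since $\kappa\propto1/V$ at fixed $J$, Hamilton's equations are
$$
\Theta:=\frac{\dot a}{a}=-\frac16\langle{\rm tr}\,h'\rangle,\qquad
\dot b=\frac12\Big(\langle h+V\partial_Vh-\kappa\cdot h'\rangle-P\Big). \tag{8}
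$$

Collisionless particles of mass $m>0$ are described by a distribution $f(t,x,p)\ge0$. With $\epsilon=\sqrt{m^2+|p|^2/a^2}$,
$$
H_m=\Big\langle\int\epsilon f\,{\rm d}^3p\Big\rangle,\qquad J=\int pf\,{\rm d}^3p,\qquad
P=\frac1V\Big\langle\int\frac{|p|^2}{3a^2\epsilon}f\,{\rm d}^3p\Big\rangle .
$$
The distribution is constant along the flow of $\delta H/\delta f=\epsilon-\beta\cdot p$, which is the geodesic flow of (6):
$$
\dot x^i=\frac{p_i}{a^2\epsilon}-\beta^i,\qquad \dot p_i=p_j\,\partial_i\beta^j . \tag{9}
$$
Equations (4), (5), (8) and (9) form a closed system for $(V,b,f)$.

The flow (9) preserves phase space volume. Hence $\|f\|_\infty$ and the rest mass $M=m\langle\int f\,{\rm d}^3p\rangle$ are constant. The value of $H$ is conserved because the system is Hamiltonian. Finally,
$$
\frac{{\rm d}}{{\rm d}t}\langle J_i\rangle=-\langle\beta\cdot\partial_iJ\rangle=\langle h'\cdot\mathcal S\partial_iJ\rangle=V\langle\partial_ih\rangle=0 ,
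$$
so both constraints are preserved.

## 3 Quantum dynamics: Corrected Hamiltonian constraints

### 3.1 Comparison with the linear theory

Rotational invariance implies
$$
h=h_0(V,b)+\tfrac12Z(V,b)|\kappa|^2+O(|\kappa|^3).
$$
In the variables of [1], the densitized triad is $E=\bar p\,\mathbb 1+\delta E$ and its conjugate is $\bar k\,\mathbb 1+\delta K$, with symmetric traceless perturbations. The density $\sqrt q\,h(\sqrt q,K)$ is expanded by means of
$$
\sqrt q=\bar p^{3/2}\Big(1-\frac{|\delta E|^2}{4\bar p^2}\Big),\qquad
b=\frac{\bar k}{\sqrt{\bar p}}+\frac{\delta K\cdot\delta E}{3\bar p^{3/2}}+\frac{\bar k|\delta E|^2}{4\bar p^{5/2}},\qquad
\kappa=\frac{\bar p\,\delta K+\bar k\,\delta E}{\bar p^{3/2}} .
$$
The first two expressions hold to second order and the last to first order.

Isotropic loop quantum cosmology has $h_0=-\rho_c\sin^2\lambda b$. Here $\rho_c=3/\lambda^2$, and $\lambda$ is of the order of the Planck length. With $\mathbb K[n]=\sqrt{\bar p}\,\sin(n\lambda b)/(n\lambda)$ evaluated on the background, the quadratic part of $2\sqrt q\,h$ is
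$$
\bar p^{-3/2}\Big(Z\,|\bar p\,\delta K+\bar k\,\delta E|^2-4\bar p\,\mathbb K[2]\,\delta K\cdot\delta E+\big(\tfrac32\mathbb K[1]^2-3\bar k\,\mathbb K[2]\big)|\delta E|^2\Big). \tag{10}
$$
For $Z=1$ this is Eq. (50) of [5] in the $\bar\mu$ scheme, including both counterterms. For $Z=\Omega=\cos2\lambda b$ it is the vector part of the constraint of [6, 8].

There are no other possibilities of this form. Two quadratic Hamiltonians with the same background and the same coefficient of $|\delta K|^2$ differ by $c_1\,\delta K\cdot\delta E+c_2|\delta E|^2$. If both commute with $D$, the difference is invariant under $\delta E\to\delta E-\bar p\,\tau$, $\delta K\to\delta K+\bar k\,\tau$ for all $\tau\in\mathcal V$. This forces $c_1=c_2=0$. The linear theory is thus fixed by $h_0$ and $Z$.

### 3.2 Inverse triad corrections

These corrections multiply $h$ by a function $\alpha$ of the local triad. The group ${\rm SL}(3,\mathbb R)$ acts transitively on each level set of $\det E>0$. An invariant $\alpha$ can therefore depend only on
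$$
(\det E)^{1/3}=\bar p-\frac{|\delta E|^2}{6\bar p}+\dots
$$
Differentiation gives $\partial\alpha/\partial(\delta E)=-({\rm d}\alpha/{\rm d}\bar p)\,\delta E/(3\bar p)$, which is the anomaly condition of [1]. The choice $\alpha=\alpha(V)$ continues that condition to all orders.

### 3.3 Holonomy corrections

We call $h$ **admissible** if $|h'|\le L$ everywhere for some constant $L$, and if $h''$ and $\partial_Vh'$ are bounded, uniformly in $K$, for $V$ in compact subsets of $(0,\infty)$. Multiplication by a smooth bounded $\alpha(V)$ preserves admissibility. The classical function is not admissible.

Our first example applies the effective Bianchi I Hamiltonian [10] at each point. If $x_i$ are the eigenvalues of $\lambda K$, it is
$$
h_{\rm hol}=-\frac1{\lambda^2}\sum_{i<j}\sin x_i\sin x_j=-\frac{({\rm tr}\sin\lambda K)^2-{\rm tr}\sin^2\lambda K}{2\lambda^2}. \tag{11}
$$
By Duhamel's formula all derivatives of $K\mapsto e^{{\rm i}\lambda K}$ are bounded on symmetric matrices. Hence $h_{\rm hol}$ is admissible, and clearly $h_{\rm hol}\ge-\rho_c$.

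The eigenvalues of $\lambda h'_{\rm hol}$ are $-\cos x_i\,(\sin x_j+\sin x_k)$, with $i,j,k$ distinct. Put $y_i=\sin^2x_i$. Then
$$
\lambda^2|h_{\rm hol}'|^2\le2\sum_i(1-y_i)(y_j+y_k)=4\Big(\sum_iy_i-\sum_{i<j}y_iy_j\Big)\le4 .
$$
The last expression is affine in each $y_i\in[0,1]$, so it suffices to check the corners of the cube. We may thus take $L=2/\lambda$.

With $x=\lambda b$ and $s_i=x_i-x$, we can also write
$$
2\lambda^2h_{\rm hol}=\sum_i\cos(2x-s_i)-\sum_{i<j}\cos(s_i-s_j). \tag{12}
$$
Since $\sum s_i=0$ and $\sum_{i<j}(s_i-s_j)^2=3|s|^2$, this gives $Z=1+\sin^2\lambda b$.

In two further examples the shear energy saturates instead of oscillating:
$$
h_1=-\rho_c\sin^2\lambda b+g(\kappa),\qquad g=\frac{\sqrt{1+\lambda^2|\kappa|^2}-1}{\lambda^2}, \tag{13}
$$
$$
h_Z=-\rho_c\sin^2\lambda b+\frac{Z(b)\,|\kappa|^2}{2(1+\lambda^2|\kappa|^2)} . \tag{14}
$$
The function $h_1$ completes the Hamiltonian of [5] and is admissible with $L=2/\lambda$. The function $h_Z$ is admissible for any smooth periodic $Z$, including $Z=\Omega$. Both are bounded below.

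In all these examples, any smooth compactly supported $f\ge0$ with $M>0$ and $\langle J\rangle=0$ occurs as initial data. Indeed, for large $V$ we have $H<0$ at $\lambda b=\pi/2$. At $\lambda b=\pi$ we have $H>0$, because there $h=O(V^{-2})$ while $\rho\ge M/V$. The constraint is solved by some value in between.

## 4 Quantum dynamics: Global regularity

In this section $h$ is admissible and matter is collisionless, with $f(0)\ge0$ smooth and compactly supported. We show that the evolution never breaks down.

### 4.1 Estimates for the shift

We use the Hölder–Zygmund spaces $\mathcal C^s=B^s_{\infty,\infty}$. For non-integer $s>0$ they are the Hölder spaces, and $L^\infty\subset\mathcal C^0$. Three standard facts are needed [18, Chapter 2].

- **(F1)** A Fourier multiplier on the torus whose symbol is smooth and homogeneous of degree $-r$ away from zero maps $\mathcal C^s$ boundedly to $\mathcal C^{s+r}$.
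- **(F2)** If $\Phi$ is smooth and $s>0$, then $\|\Phi(u)\|_{\mathcal C^s}\le C(1+\|u\|_{\mathcal C^s})$, with $C$ depending on $\Phi$, $s$ and $\|u\|_\infty$.
- **(F3)** $\|u\|_\infty\le C(1+\|u\|_{\mathcal C^0})\log(e+\|u\|_{\mathcal C^{1/2}})$.

Let $V$ range over a compact subset of $(0,\infty)$. The maps $J\mapsto\kappa$ in (4) and $h'\mapsto\beta$ in (5) are multipliers of degree $-1$. In particular,
$$
\|\kappa\|_{\mathcal C^{1/2}}\le C\|\kappa\|_{\mathcal C^1}\le C\|J\|_\infty .
$$
Since $|h'|\le L$, (F1) gives $\|\partial\beta\|_{\mathcal C^0}\le CL$, *however large $J$ is*. Since $h''$ is bounded,
$$
\|\partial\beta\|_{\mathcal C^{1/2}}\le C\|h'\|_{\mathcal C^{1/2}}\le C(1+\|J\|_\infty).
$$
By (F3), uniformly in $b$,
$$
\|\partial\beta\|_\infty\le C\log(e+\|J\|_\infty). \tag{15}
$$

Now suppose that $|b|$ and $\|J\|_\infty$ are bounded as well. Then $K$ is bounded, and (F1) and (F2) give
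$$
\|\beta\|_{\mathcal C^{s+1}}\le C_s(1+\|J\|_{\mathcal C^{s-1}}),\qquad s>0 .
$$
The case $s=1$ bounds $\partial^2\beta$ in $\mathcal C^0$. The case $s=3/2$ bounds it in $\mathcal C^{1/2}$ by $C(1+\|J\|_{C^1})$. Using (F3) again, and also the case $s=n+1/2$, we obtain
$$
\|\partial^2\beta\|_\infty\le C\log(e+\|J\|_{C^1}),\qquad \|\beta\|_{C^{n+1}}\le C_n(1+\|J\|_{C^n})\quad(n\ge1). \tag{16}
$$

For differences, the mean value formula writes $h'(V,K)-h'(\tilde V,\tilde K)$ as a linear expression in $V-\tilde V$ and $K-\tilde K$. Its coefficients are bounded in the algebra $\mathcal C^{1/2}$. Under the same assumptions we therefore have
$$
\|\beta-\tilde\beta\|_{C^1}+\|\kappa-\tilde\kappa\|_\infty\le C\big(|V-\tilde V|+|b-\tilde b|+\|J-\tilde J\|_\infty\big). \tag{17}
$$

### 4.2 Local evolution

Let $X$ be the vector field (9), and define
$$
Q=2+\sup\{|p|:(x,p)\in{\rm supp}\,f\},\qquad A_n=\|f\|_{C^n}.
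$$
Then $\|J\|_{C^n}\le CQ^4A_n$. Suppose that
$$
V,\quad 1/V,\quad |b|,\quad Q,\quad A_1 \tag{18}
$$
are bounded. By (16), $X$ is bounded in $C^1$ on bounded ranges of $p$. By (17), $X$ and the right-hand sides of (8) are Lipschitz functions of $(V,b,f)$ in the supremum norm.

Higher derivatives are then controlled linearly. Differentiating $\partial_tf+X\cdot\partial f=0$ a total of $n\ge2$ times produces source terms $\partial^lX\,\partial^{n+1-l}f$ with $1\le l\le n$. By (16) each is at most $C(1+A_l)A_{n+1-l}$. If $A_{n-1}$ is bounded, their sum is at most $C(1+A_n)$. Induction and Gronwall's inequality then bound every $A_n$.

To construct a solution we iterate. Given $(V,b,f)$, we transport $f(0)$ by the corresponding $X$ and integrate the right-hand sides of (8). The iterates keep (18) bounded for a time that depends only on the initial size of (18).

Two transported distributions differ by at most $\int A_1\|X-\tilde X\|_\infty\,{\rm d}t$. The iteration is therefore a contraction in the supremum norm for short times. The same estimate gives uniqueness.

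The linear inequalities for $A_n$ hold for the iterates, with $A_n$ replaced by its maximum over the iterates constructed so far. By interpolation the iterates converge in every $C^n$, and smoothness in time follows from the equations. There is thus a unique local smooth solution, and it continues as long as (18) stays bounded.

### 4.3 Global evolution

Consider a solution on $[0,T)$ with $T<\infty$. We bound the quantities (18) in turn. Constants may depend on $T$ and on the data.

*Volume.* By (8), $|\Theta|\le\sqrt3L/6$. Hence $V$ and $1/V$ are bounded.

*Momenta.* Conservation of $\|f\|_\infty$ gives $\|J\|_\infty\le CQ^4$. By (9) and (15), $|\dot p|\le C|p|\log Q$ on the support of $f$. Therefore
$$
\log Q(t)\le\log Q(0)+C\int_0^t\log Q\,{\rm d}t' . \tag{19}
$$
Gronwall's inequality bounds $Q$, and with it $J$, $\kappa$ and $P$.

*Mean curvature.* Admissibility implies $|h|+|\partial_Vh|\le C(1+|K|)$. Then (8) gives $|\dot b|\le C(1+|b|)$, so $b$ is bounded.

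*First derivatives.* We may now use (16), which gives $|\partial X|\le C\log(e+A_1)$ on the support of $f$. Along characteristics $|\partial f|$ grows at most at the rate $|\partial X|$. Thus
$$
\log(e+A_1(t))\le C+C\int_0^t\log(e+A_1)\,{\rm d}t' ,
$$
and $A_1$ is bounded.

The solution therefore extends beyond $T$. The same argument applies toward the past.

Some bounds hold with constants independent of time and data. By (7) and (8), $\Sigma$ and $-2\Theta\,\mathbb 1$ are the projections of $h'$ on two orthogonal subspaces of $L^2$. Bessel's inequality then bounds the sum of their squared norms by $L^2$.

Moreover, $\Pi$ is a Calderón–Zygmund operator, so its norm on $L^r$ is at most $Cr$ for $r\ge2$ [19]. This gives $\langle|\Sigma|^r\rangle\le(CrL)^r$, and the exponential series can be summed. Finally, $M/V\le\rho=-\langle h\rangle$. We have proved the main result.

**Theorem 2.** *Let $h$ be admissible. Let $V(0)>0$, $b(0)$ and a smooth, compactly supported $f(0)\ge0$ with $M>0$ satisfy the constraints. Then (4), (5), (8), (9) have a unique smooth solution for all $t\in\mathbb R$, with momentum support bounded on finite time intervals. At all times*
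$$
12\,\Theta^2+\langle|\Sigma|^2\rangle\le L^2,\qquad \big\langle e^{c|\Sigma|/L}\big\rangle\le2, \tag{20}
$$
*where $c>0$ is a numerical constant. If $h\ge-\rho_{\max}$, then $\rho\le\rho_{\max}$ and $V\ge M/\rho_{\max}$.*

For the holonomy Hamiltonian (11), this means $\rho\le\rho_c$ and a root mean square shear of at most $2/\lambda$, whatever the initial vorticity. The metric (6) is smooth on $\mathbb R\times T^3$, and the geodesics normal to the slices are complete.

The correction of the shear term is essential to this proof. With the classical term $\frac12|\kappa|^2$, the bound on $\partial\beta$ becomes a power of $Q$ and (19) is lost. The equation for $J$ then contains the nonlinearity of the three-dimensional averaged Euler equations [20], and we make no claim about that case.

## 5 Rate of change of vector perturbations

### 5.1 Classical dynamics

For $h_{\rm cl}$, Eq. (8) and the constraint give
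$$
\dot b=-\tfrac12\big(\rho+P+\langle|\kappa|^2\rangle\big)\le-\tfrac32b^2 .
$$
Every solution with $b(0)<0$ breaks down within the time $2/(3|b(0)|)$. Vector modes of finite amplitude do not prevent the classical collapse.

### 5.2 Quantum corrections: Linear order

For comparison with earlier work, consider matter without anisotropic stress. Momentum conservation then makes $\mathbb PJ$ constant at linear order. By (4) and (7), $\Sigma=Z\kappa\propto Z/a^3$, so that
$$
\frac{{\rm d}\log\sigma^i}{{\rm d}\log a}=-2+\frac{{\rm d}\log Z}{{\rm d}\log a}. \tag{21}
$$
The choice $Z=\alpha$ reproduces the inverse triad rate of [1], and $Z=1$ that of [5]. For (11) we have $Z=1+\rho/\rho_c$, and the rate is
$$
-2-\frac{3(\rho+P)}{\rho_c+\rho}.
$$
It is enhanced, as in [1], but finite at the bounce. For $Z=\Omega=1-2\rho/\rho_c$, the correction at low density has the opposite sign. Closure of the vector constraints alone therefore does not fix this sign.

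### 5.3 Quantum corrections: Arbitrary amplitude

We return to collisionless matter. Theorem 2 excludes a collapse to zero volume. To obtain re-expansion we assume two more properties.

- **(B1)** There are $b_-<b(0)<b_+$ with $h(V,b_\pm\mathbb 1+\kappa)\ge0$ for all $V$ and $\kappa$.
- **(B2)** There is $\theta_0<1$ such that, for each $(V,b)$, some $\theta\le\theta_0$ satisfies $\kappa\cdot h'-V\partial_Vh\ge\theta h$ for all $\kappa$.

Since $-\langle h\rangle=\rho>0$, (B1) keeps $b$ between $b_-$ and $b_+$. By (8) and (B2),
$$
\dot b\le-\tfrac12(1-\theta_0)\rho\le-\frac{(1-\theta_0)M}{2V}.
$$
Hence $\int_{\mathbb R}{\rm d}t/V<\infty$. Because $\Theta$ is bounded, $1/V(t)\le C\int_t^{t+1}{\rm d}t'/V$, which tends to zero in both time directions.

**Theorem 3.** *If $h$ also satisfies (B1) and (B2), every solution of Theorem 2 has $V\to\infty$ as $t\to\pm\infty$. It contracts from infinite volume, reaches a positive minimum and re-expands to infinite volume.*

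For $h_1$, and for $h_Z$ with $Z\ge0$, both conditions hold with $\lambda b_\pm\in\pi\mathbb Z$ and $\theta=0$.

They also hold for $Z=\Omega$, although this kinetic term changes sign. Where $\Omega\ge0$ we take $\theta=0$. Where $\Omega<0$ we have $h\le-3/(2\lambda^2)$ and
$$
\kappa\cdot h'=\frac{\Omega|\kappa|^2}{(1+\lambda^2|\kappa|^2)^2}\ge-\frac1{4\lambda^2}\ge\frac h6 ,
$$
so $\theta=1/6$ works. The linear Hamiltonians of [5] and of [6], and the quadratic part of (11), thus all have completions in which every solution bounces.

The periodic function (11) itself does not satisfy (B2) for all $\kappa$. Along the ray $u\mapsto us$ with $0\le u\le1$, however, the first derivative of (12) vanishes at $u=0$. For $|s|\le4/5$ the second derivative is at least $(3\cos(\sqrt2|s|)-1)|s|^2\ge0$. In this range $\kappa\cdot h'\ge0$ and $h\ge h_0$. The proof of Theorem 3 therefore applies to those solutions of (11) that keep $\lambda|\kappa|\le4/5$.

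For $h_1$ much more can be said. Put $r=\sqrt{1+\lambda^2|\kappa|^2}$. Then $\kappa\cdot g'=(1+1/r)\,g$ and $|g'|^2=(r+1)g/r^2$, so that
$$
g\le\kappa\cdot g'\le2g,\qquad |g'|^2\le2g. \tag{22}
$$
Define the total density and an equation of state parameter by
$$
\rho_{\rm tot}=\rho+\langle g\rangle,\qquad w\,\rho_{\rm tot}=P+\langle\kappa\cdot g'-g\rangle .
$$
From (22) and $0\le P\le\rho/3$ we get $0\le w\le1$. The constraint and (8) become
$$
\rho_{\rm tot}=\rho_c\sin^2\lambda b,\qquad \Theta=\frac{\sin2\lambda b}{2\lambda},\qquad \dot b=-\tfrac12(1+w)\rho_{\rm tot}.
$$
In terms of $y=\cot\lambda b$,
$$
\dot y=\frac{3(1+w)}{2\lambda},\qquad \rho_{\rm tot}=\frac{\rho_c}{1+y^2},\qquad \Theta=\frac{y}{\lambda(1+y^2)} .
$$
Thus $y$ vanishes exactly once, say at $t=0$, and $3|t|/(2\lambda)\le|y|\le3|t|/\lambda$. Also ${\rm d}\log\rho_{\rm tot}=-(1+w)\,{\rm d}\log V$, so the total energy $V\rho_{\rm tot}$ is largest at $t=0$. Since $\Sigma=\Pi g'$, (22) gives $\langle|\Sigma|^2\rangle\le2\rho_{\rm tot}$.

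The energy bound also controls particle world lines. By Liouville's theorem, the average of $\epsilon(t)$ over the initial distribution is bounded uniformly in $t$. By Fatou's lemma, $\liminf_{T\to\infty}T^{-1}\int_0^T\epsilon\,{\rm d}t<\infty$ for almost every particle. Its proper time satisfies
$$
m\int_0^T\frac{{\rm d}t}{\epsilon}\ge mT^2\Big(\int_0^T\epsilon\,{\rm d}t\Big)^{-1}
$$
and is therefore unbounded. The past direction is the same.

**Theorem 4.** *For $h_1$, every solution bounces exactly once. With the bounce at $t=0$,*
$$
\Theta^2=\frac{\rho_{\rm tot}}3\Big(1-\frac{\rho_{\rm tot}}{\rho_c}\Big),\qquad
-6\le\frac{{\rm d}\log\rho_{\rm tot}}{{\rm d}\log a}\le-3\quad(t\ne0),
$$
$$
\frac{\rho_c}{1+3\rho_ct^2}\le\rho_{\rm tot}(t)\le\frac{\rho_c}{1+\frac34\rho_ct^2},\qquad \langle|\Sigma|^2\rangle\le2\rho_{\rm tot}. \tag{23}
$$
*The world line of $f$-almost every particle is complete in both directions.*

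The two density bounds are the isotropic stiff-fluid and dust solutions. The root mean square shear decays at least as $1/|t|$, with a constant independent of the data.

These solutions need not be close to an isotropic one. Choose $f_0$ with $\langle J\rangle=0$ and $\mathbb PJ\ne0$, and prescribe $\ell^{-3}f_0(x,p/\ell)$ at $\lambda b=\pi/2$. This multiplies $J$ by $\ell$ and leaves $M$ fixed. The density $\rho_{\rm tot}$ decreases from infinity to zero as a function of $V$, so the constraint fixes $V$. The inequality $\langle g\rangle\le\rho_c$ forces $V\ge c'\ell$ for some $c'>0$. Hence
$$
\rho\le\frac{M+C\ell/a}{V}\longrightarrow0\qquad(\ell\to\infty).
$$
Vector modes can thus supply an arbitrarily large fraction of the density at the bounce.

## 6 Discussion

The growth of vector modes raised the concern in [1] that a bounce derived under homogeneity might not survive them. We have answered this within the vector sector, at arbitrary amplitude and without symmetry. The constraints close exactly, and the counterterms of the linear theory are the first terms in the expansion of one invariant function.

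Holonomy corrections do more here than bound the background density. Applied to the shear, they make the gradient of the shift depend only logarithmically on the momentum density, and this is what keeps the inhomogeneous evolution smooth.

Several questions remain open.

- Scalar and tensor modes are sourced at second order and have been left out, together with the local Hamiltonian constraint. We have not shown closure for an inhomogeneous lapse, which is the requirement that selects $Z=\Omega$ in [6].
- The functions (11), (13) and (14) are effective choices and are not derived from the full Hamiltonian operator. Theorem 2 uses only admissibility and is insensitive to this ambiguity.
- For the periodic function (11), regularity and the volume bound hold for all data. We have proved re-expansion only while $\lambda|\kappa|\le4/5$.
- The global results concern collisionless matter, and completeness of every causal geodesic has not been established.

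## References

[1] M. Bojowald and G. M. Hossain, Class. Quantum Grav. 24 (2007) 4801, arXiv:0709.0872.

[2] T. J. Battefeld and R. Brandenberger, Phys. Rev. D 70 (2004) 121302, hep-th/0406180.

[3] F. C. Mena, D. J. Mulryne and R. Tavakol, Class. Quantum Grav. 24 (2007) 2721, gr-qc/0702064.

[4] Y. Li and J.-Y. Zhu, Class. Quantum Grav. 28 (2011) 045007, arXiv:1102.2720.

[5] J. Mielczarek, T. Cailleteau, A. Barrau and J. Grain, Class. Quantum Grav. 29 (2012) 085009, arXiv:1106.3744.

[6] T. Cailleteau, A. Barrau, J. Grain and F. Vidotto, Phys. Rev. D 86 (2012) 087301, arXiv:1206.6736.

[7] T. Cailleteau, L. Linsefors and A. Barrau, arXiv:1307.5238.

[8] Y. Han and M. Liu, arXiv:1711.04991.

[9] N. Pinto-Neto et al., *Vector perturbations in bouncing cosmology*, arXiv:2004.07655.

[10] A. Ashtekar and E. Wilson-Ewing, Phys. Rev. D 79 (2009) 083535; D.-W. Chiou and K. Vandersloot, arXiv:0707.2548.

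[11] B. Gupt and P. Singh, Phys. Rev. D 85 (2012) 044011; P. Singh, Phys. Rev. D 85 (2012) 104011.

[12] M. Martín-Benito, L. J. Garay and G. A. Mena Marugán, Phys. Rev. D 78 (2008) 083516.

[13] J. A. Isenberg, Int. J. Mod. Phys. D 17 (2008) 265.

[14] V. I. Arnold, Ann. Inst. Fourier 16 (1966) 319.

[15] V. I. Yudovich, USSR Comput. Math. Math. Phys. 3 (1963) 1407; J. T. Beale, T. Kato and A. Majda, Commun. Math. Phys. 94 (1984) 61.

[16] R. T. Glassey and W. A. Strauss, Arch. Rational Mech. Anal. 92 (1986) 59.

[17] Y. Sakakihara, D. Yoshida, K. Takahashi and J. Quintin, arXiv:2005.10844.

[18] H. Bahouri, J.-Y. Chemin and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[19] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970, Chapter II. For the transfer to the torus, see E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971, Chapter VII.

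[20] D. D. Holm, J. E. Marsden and T. S. Ratiu, Phys. Rev. Lett. 80 (1998) 4173.
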